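\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Rx}{\mathsf{Rx}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Cp}[2]{\mathcal{C}^{\mathrm{#1}}_{\mathrm{#2}}}
\newcommand{\head}[1]{\smallskip\noindent\underline{\bf #1}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{A Short Proof of the Capacity of Broadcast Erasure Channels with Distributed Random Cache}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a transmitter that serves two receivers over erasure links, where each receiver has cached a random subset of the bits requested by the other. Vahid, Lin, Wang, and Lai found the capacity region of this network when the transmitter knows the cache indices but not the channel state. We give a short, self-contained proof of their theorem. After the two erasure patterns are nested, one entropy calculation yields both outer-bounds. One random linear code then reaches every interior point of the region, and its analysis is a comparison of equations with unknowns in three linear systems. The same two tools also prove their capacity results for delayed feedback under weaker hypotheses. In particular, with feedback from both receivers, the transmitter needs no cache index information for any choice of the parameters.
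\end{abstract}

\section{Introduction}

A bit stored at a receiver that does not want it is still useful, because the transmitter can mix that bit into a signal for this receiver at no cost. Over erasure links, the size of the gain depends on the link qualities, on the cache sizes, and on what the transmitter knows about the caches and the erasures. Vahid, Lin, Wang, and Lai~\cite{VLWL} studied these questions for two receivers with randomly filled caches. Their main theorem~\cite[Theorem~1]{VLWL} gives the capacity region when the transmitter knows which bits are cached and has no channel state information (CSI). The goal of this paper is a simpler proof of that theorem.

\head{Related Work and Literature Review}: The proof in~\cite{VLWL} treats the two outer-bounds differently. One rests on showing that the stronger receiver can decode both messages. The other rests on an extremal entropy lemma, which is derived with the help of a virtual channel. Achievability is shown at a corner point of the region, by a protocol with three segments that superposes two codes and cancels interference successively.

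A second route goes through general broadcast channels with message side-information. Following work of Tuncel~\cite{Tuncel} and of Kramer and Shamai~\cite{KS}, capacity regions were found for less noisy channels~\cite{OWT} and more capable channels~\cite[Theorem~3]{AOJ}. These classes contain the erasure channel. The proof in~\cite{AOJ} uses auxiliary random variables, the Csisz\'ar sum identity, typicality decoding, and Fourier--Motzkin elimination. To reach the present theorem, one must also optimize over the auxiliary variable and pass from fixed to random caches.

Two further works are closest to ours in method. Ghorbel, Kobayashi, and Yang~\cite{GKY} treat caches together with global delayed CSI (see also~\cite{PG}). Our entropy calculation is a condensed two-user form of theirs~\cite[Section~III]{GKY}, and the device of pooling the two outputs goes back to~\cite{OL}. Timo and Wigger~\cite[Section~III-C]{TW} introduced the two-phase ``piggyback'' layout that we use, in an example where only the weaker receiver has a cache. The use of random parities against erasures is due to Elias~\cite{Elias}.

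\head{Contributions}: The simplification comes from two observations. First, the no-CSI region is the \emph{feedback} outer-bound, evaluated for links whose erasures are nested. Nesting is free when there is no feedback. Hence both inequalities are one calculation with the users interchanged, and the converse never asks which receiver is stronger. Second, once the stronger receiver's bits that the weaker one lacks are sent separately, everything else can go into a single code. The two conditions for decoding that code are exactly the two inequalities of the region. Table~\ref{tab:compare} compares the three proofs. Beyond the basic rules of entropy, ours uses only Fano's inequality, the union bound, and the law of large numbers.

\begin{table}[t]
\centering
\caption{Three Routes to the No-CSI Capacity Region}
\label{tab:compare}
\begin{tabular}{|p{0.14\textwidth}|p{0.37\textwidth}|p{0.37\textwidth}|}
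\hline
 & Converse & Achievability\\
\hline\hline
\cite{VLWL} & Channel emulation for one bound; extremal lemma and virtual channel for the other & Corner point by three segments with superposition and cancellation; then time-sharing\\
\hline
Through \cite{AOJ} & Auxiliary variables and the Csisz\'ar sum identity; then an optimization & Superposition coding, typicality, and Fourier--Motzkin elimination; then an evaluation\\
\hline
This paper & The sum of \eqref{eq:first} and \eqref{eq:second}, suitably weighted & The encoder \eqref{eq:encoder} and one rank bound, at every interior point\\
\hline
\end{tabular}
\end{table}

As a by-product, the same tools prove the delayed-CSI results of~\cite{VLWL} with fewer assumptions. The proof of the main theorem does not depend on this part.

\head{Paper Organization}: Section~\ref{sec:model} fixes the model and Section~\ref{sec:results} states the results. The main theorem is proved in Sections~\ref{sec:converse} and~\ref{sec:ach}. Section~\ref{sec:delayed} treats delayed CSI, and Section~\ref{sec:conclusion} closes the paper.

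\section{Problem Formulation}
\label{sec:model}

We use the model of~\cite{VLWL}. For $i=1,2$, receiver $\Rx_i$ wants a message $W_i$ of $m_i=\lfloor nR_i\rfloor$ uniform bits, to be delivered in $n$ time slots. We write $\bar i=3-i$.

\head{Channel model}: In slot $t$ the transmitter sends $X[t]\in\mathbb F_2$, and $\Rx_i$ observes $Y_i[t]=S_i[t]X[t]$ together with its state $S_i[t]$. The states are independent over time and across users, and
\[
\Pr(S_i[t]=1)=p_i:=1-\delta_i>0 .
\]
We say that $\Rx_i$ \emph{hears} slot $t$ if $S_i[t]=1$, and we write $S^t=(S_1^t,S_2^t)$.

\head{Available receiver side-information}: The cache index sequence $E_i$ has $m_{\bar i}$ i.i.d.\ Bernoulli$(1-\epsilon_i)$ entries. Receiver $\Rx_i$ knows $E_i$ and the string $W_{\bar i|i}$ of those bits of $W_{\bar i}$ at which $E_i$ equals one. The remaining bits of $W_{\bar i}$ form $\bar W_{\bar i|i}$. The two messages, the two index sequences, and the states are mutually independent.

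\head{Encoding}: The input $X[t]$ is a function of the messages and of the following information. A \emph{non-blind} transmitter knows $E_1$ and $E_2$, a \emph{semi-blind} one knows one of them, and a \emph{blind} one knows neither. In addition, the transmitter knows no states in scenario NN, knows $S_1^{t-1}$ in scenario DN, and knows $S^{t-1}$ in scenario DD.

\head{Decoding}: Receiver $\Rx_i$ estimates $W_i$ from $Y_i^n$, $S_i^n$, its cache, and whichever state and index sequences are supplied to the transmitter.\footnote{In scenario NN it makes no difference whether $\Rx_i$ is also given $S_{\bar i}^n$. This sequence is independent of the messages and of everything else that $\Rx_i$ sees.}

\begin{remark}[Indices at the decoders]
\label{rem:index}
The decoding functions displayed in~\cite{VLWL} do not list the other receiver's index sequence, but the protocols there use it. For instance, $\Rx_1$ decodes $W_{1|2}$ and $\bar W_{1|2}$ separately, and it needs $E_2$ to merge them into $W_1$. We have made this convention explicit. Our proof of Theorem~\ref{thm:main} uses it only for that same merging step. We make no achievability claim for a variant in which the encoder uses indices that are hidden from a decoder.
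\end{remark}

\head{Capacity region}: A pair $(R_1,R_2)$ is achievable if some sequence of codes makes both error probabilities vanish as $n\to\infty$, on average over messages, caches, and states. The capacity region is the closure of the set of achievable pairs. It is denoted by $\mathcal C$, with labels for the transmitter's knowledge.

\section{Main Results}
\label{sec:results}

\subsection{Statement of the Main Results}

All the regions in this paper belong to the family
\begin{equation}
\label{eq:region}
\Reg(q)=\left\{(R_1,R_2)\in\mathbb R_{\ge0}^2:\ \frac{R_j}{p_j}+\frac{\epsilon_jR_{\bar j}}{q}\le1,\quad j=1,2\right\}.
\end{equation}
The parameter $q$ will be the probability that at least one receiver hears a given slot.

\begin{theorem}[{\cite[Theorem~1 and Corollary~1]{VLWL}}]
\label{thm:main}
With a non-blind transmitter and no CSI,
\[
\Cp{non\text{-}blind}{NN}=\Reg\big(\max\{p_1,p_2\}\big).
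\]
The same region is achieved by a semi-blind transmitter that knows the cache indices of the receiver with the larger erasure probability.
\end{theorem}

To recover the form given in~\cite{VLWL}, multiply the $j$th inequality by $p_j$ and put $i=\bar j$. This gives
\[
\beta_i^{\mathrm{no}}R_i+R_{\bar i}\le1-\delta_{\bar i},
\qquad
\beta_i^{\mathrm{no}}=\epsilon_{\bar i}\min\left\{\frac{1-\delta_{\bar i}}{1-\delta_i},1\right\},
\qquad i=1,2.
\]

\begin{theorem}
\label{thm:delayed}
For all values of the parameters, the capacity region is $\Reg(1-\delta_1\delta_2)$ in each of the following settings.

\noindent{\bf Case I}: scenario DD with a blind transmitter.

\noindent{\bf Case II}: scenario DN with a semi-blind transmitter that knows $E_1$.

\noindent The region stays the same if the transmitter is also given any remaining index sequence or delayed state sequence.
\end{theorem}

\begin{remark}[Comparison with {\cite[Theorem~2]{VLWL}}]
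Case~A of that theorem is Case~I restricted to $\delta_1=\delta_2$ and $\epsilon_1=\epsilon_2$. Its Case~B, in the form proved there ($\epsilon_1=0$ and feedback from $\Rx_1$), is a special case of Case~II. Its Case~C is Case~II with $E_2$ also given to the transmitter.
\end{remark}

\subsection{Illustration of the Results}

Take the example $(\delta_1,\delta_2,\epsilon_1,\epsilon_2)=(\frac13,\frac12,\frac23,\frac16)$ of~\cite{VLWL}, whose corner point is $(\frac4{11},\frac5{11})$. For every $33$ slots we must deliver $12$ bits to $\Rx_1$ and $15$ bits to $\Rx_2$. On average, $\Rx_2$ has cached all but $2$ of the former. We spend $3$ slots on parities of these $2$ bits, and $\Rx_1$ hears $2$ of them. The other $30$ slots carry parities of the remaining $25$ bits. Of these bits, $\Rx_1$ lacks $20$ and hears $20$ parities, while $\Rx_2$ lacks $15$ and hears $15$ parities. The general achievability proof is this same count.

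\subsection{Organization of the Proofs}

Section~\ref{sec:converse} proves the converse parts of both theorems at once. Sections~\ref{sec:ach} and~\ref{sec:delayed} prove achievability for Theorems~\ref{thm:main} and~\ref{thm:delayed}, respectively.

\section{Converse Proof of $\Cp{non\text{-}blind}{NN}$ in Theorem~\ref{thm:main}}
\label{sec:converse}

\begin{lemma}
\label{lem:converse}
Let the pairs $(S_1[t],S_2[t])$ be i.i.d.\ over time, with any joint law having marginals $p_1,p_2$, and let $q$ be the probability that at least one of the two states equals one. Then every achievable pair lies in $\Reg(q)$, even with a non-blind transmitter in scenario DD.
\end{lemma}

\begin{proof}
Fix $j$ and let $i=\bar j$. Define the pooled output $Y[t]=\max\{S_1[t],S_2[t]\}X[t]$, and put
\[
C=(W_{i|j},E_1,E_2,S^n),\qquad D=(W_j,C),\qquad h_t=H\big(X[t]\,\big|\,Y^{t-1},D\big).
\]
The state pair of slot $t$ is independent of the tuple formed by $X[t]$, $Y^{t-1}$, and the other components of $D$. Averaging over its value gives
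\begin{equation}
\label{eq:slot}
H\big(Y[t]\,\big|\,Y^{t-1},D\big)=q\,h_t,\qquad H\big(Y_j[t]\,\big|\,Y^{t-1},D\big)=p_jh_t .
\end{equation}

Everything that $\Rx_i$ knows is a function of $(Y^n,D)$. Given $D$, the uncertainty in $W_i$ is the expected number of its bits not cached at $\Rx_j$. By Fano's inequality and the chain rule,
\begin{equation}
\label{eq:first}
\epsilon_jm_i=H(W_i|D)\le H(Y^n|D)+o(n)=q\sum_{t=1}^nh_t+o(n).
\end{equation}
Everything that $\Rx_j$ knows is a function of $(Y_j^n,C)$, so Fano's inequality also gives
\begin{equation}
\label{eq:second}
m_j=H(W_j|C)\le H(Y_j^n|C)-H(Y_j^n|D)+o(n)\le p_jn-p_j\sum_{t=1}^nh_t+o(n).
\end{equation}
In the last step, $H(Y_j^n|C)\le p_jn$ because $\Rx_j$ hears $p_jn$ slots on average. The bound on $H(Y_j^n|D)$ follows from the chain rule and \eqref{eq:slot}, since $Y_j^{t-1}$ is a function of $(Y^{t-1},D)$.

Divide \eqref{eq:first} by $qn$ and \eqref{eq:second} by $p_jn$, add, and let $n\to\infty$. The result is the $j$th inequality of \eqref{eq:region}.
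\end{proof}

In scenario NN the input does not depend on the states, and $\Rx_i$ uses only $S_i^n$. Each error probability is therefore unchanged if we alter the joint law of the two links and keep their marginals (a standard observation, see~\cite[Chapter~5]{EGK}). Take $S_i[t]=\mathbf 1\{\theta_t\le p_i\}$ for both $i$, with $\theta_t$ i.i.d.\ uniform on $[0,1]$. Then $q=\max\{p_1,p_2\}$, and Lemma~\ref{lem:converse} is the converse of Theorem~\ref{thm:main}.

For the original independent links we have $q=1-\delta_1\delta_2$, and the lemma is the converse of Theorem~\ref{thm:delayed}.

\section{Achievability Proof of $\Cp{non\text{-}blind}{NN}$ in Theorem~\ref{thm:main}}
\label{sec:ach}

Draw independent uniform vectors $g_1,\dots,g_n\in\mathbb F_2^{m_1+m_2+n}$, independently of everything else, and give them to all terminals. For a bit string $u$, let $\langle g_t,u\rangle$ be the inner product of $u$ with the prefix of $g_t$ of the same length. If the error probability vanishes on average over these vectors, then it vanishes for some fixed choice of them.

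\begin{lemma}
\label{lem:rank}
A system of $N$ linear equations in $K$ unknown bits, with independent uniform coefficients, fails to determine the unknowns with probability at most $2^{K-N}$.
\end{lemma}

\begin{proof}
Each of the $2^K-1$ nonzero vectors lies in the kernel with probability $2^{-N}$.
\end{proof}

We always apply the lemma given the caches and the states. These fix which equations a receiver has and which bits it lacks, and they are independent of the $g_t$. So a receiver solves its system with probability tending to one whenever $N/n$ and $K/n$ converge in probability and the first limit is the larger.

By symmetry assume $p_1\ge p_2$, so that $q=p_1$. As the capacity region is closed, it suffices to treat pairs that satisfy both inequalities of \eqref{eq:region} strictly. With $\alpha=\epsilon_2R_1/p_1$, those two inequalities read
\begin{equation}
\label{eq:two}
(1-\epsilon_2)R_1+\epsilon_1R_2<(1-\alpha)p_1,\qquad R_2<(1-\alpha)p_2 .
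\end{equation}
Increase $\alpha$ slightly, so that \eqref{eq:two} still holds (in particular $\alpha<1$) and also
\begin{equation}
\label{eq:one}
\epsilon_2R_1<\alpha p_1 .
\end{equation}

\step{Achievability protocol:} The transmitter sends
\begin{equation}
\label{eq:encoder}
X[t]=\begin{cases}
\langle g_t,\bar W_{1|2}\rangle, & t\le\alpha n\quad\text{(Phase I)},\\
\langle g_t,(W_{1|2},W_2)\rangle, & t>\alpha n\quad\text{(Phase II)}.
\end{cases}
\end{equation}

\step{Decoding:} Each receiver substitutes its cached bits into the parities it hears. This leaves three linear systems. By the law of large numbers, their sizes divided by $n$ converge as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Receiver & Phase & Unknown bits & $\lim K/n$ & $\lim N/n$\\
\hline\hline
$\Rx_1$ & I & $\bar W_{1|2}$ & $\epsilon_2R_1$ & $\alpha p_1$\\
$\Rx_1$ & II & $W_{1|2},\ \bar W_{2|1}$ & $(1-\epsilon_2)R_1+\epsilon_1R_2$ & $(1-\alpha)p_1$\\
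$\Rx_2$ & II & $W_2$ & $R_2$ & $(1-\alpha)p_2$\\
\hline
\end{tabular}
\end{center}
By \eqref{eq:one}, \eqref{eq:two}, and Lemma~\ref{lem:rank}, all three systems are solved with probability tending to one. So $\Rx_1$ obtains both parts of $W_1$, and $\Rx_2$ obtains $W_2$. The encoder \eqref{eq:encoder} does not use $E_1$, so the semi-blind statement holds too. This completes the proof of Theorem~\ref{thm:main}. \hfill$\square$

\section{Achievability Proofs for Theorem~\ref{thm:delayed}}
\label{sec:delayed}

Now let $q=1-\delta_1\delta_2$, and fix a pair that satisfies both inequalities of \eqref{eq:region} strictly. We keep the vectors $g_t$ of Section~\ref{sec:ach}, and $o(n)$ is meant in probability.

The two protocols differ only in Phase~I. That phase lasts $\tau n+o(n)$ slots, defines a bit string $z$ known to the transmitter, and leaves $\kappa n+o(n)$ bits of $W_1$ \emph{pending}. The last two phases are common to both.

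\step{Phase II:} For each pending bit $a$ in turn, send $a\oplus\langle g_t,z\rangle$ in successive slots $t$ until $\Rx_1$ hears one. We call these slots the \emph{round} of $a$.

\step{Phase III:} Send $\langle g_t,z\rangle$ until slot $n$.

\smallskip
Both receivers know $S_1^n$, so they can identify the rounds. Adding repeated uncoded bits to random parities is an idea from~\cite{KMA,LWV}, and Phase~II is the protocol of~\cite[Case~B]{VLWL} with $z$ in place of $W_2$. The two opening phases below are also adapted from~\cite{VLWL}. What is new is the way they are combined.

\begin{lemma}
\label{lem:tail}
Suppose $\tau+\kappa/p_1<1$. With probability tending to one, Phase~II ends before slot $n$, and $\Rx_1$ can recover all pending bits once it knows $z$. Moreover, $\Rx_i$ obtains $\nu_in+o(n)$ equations in $z$ alone, with independent uniform coefficients, where
\[
\nu_1=p_1(1-\tau)-\kappa,\qquad \nu_2=p_2(1-\tau)-\epsilon_2\kappa\,p_2/q .
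\]
\end{lemma}

\begin{proof}
The rounds are i.i.d.\ with mean length $1/p_1$, so Phase~II ends in time. After Phase~I, $\Rx_i$ hears $p_i(1-\tau)n+o(n)$ slots. Receiver $\Rx_1$ hears exactly one slot per round, and that slot reveals the pending bit once $z$ is known. The other slots it hears are in Phase~III and are equations in $z$.

Consider $\Rx_2$ in the round of $a$. If it has cached $a$, it subtracts $a$ and loses no equation. Otherwise, it adds the first symbol it hears in the round to each later one. This cancels $a$ and leaves coefficient vectors $g_t\oplus g_{t'}$, which are still independent and uniform. So it loses one equation exactly when $a$ is not cached and it hears some slot of the round. These two events are independent, and the first has probability $\epsilon_2$. The second has probability $p_2/q$: in the first slot of the round that anyone hears, either $\Rx_2$ hears, or only $\Rx_1$ hears and the round ends. The law of large numbers gives $\nu_2$.
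\end{proof}

\step{Case I: Achievability for $\Cp{blind}{DD}$.} By symmetry assume $R_1\ge R_2$. Write $a_\ell$ and $b_\ell$ for the bits of $W_1$ and $W_2$. In Phase~I, for each $\ell\le m_2$, repeat $a_\ell\oplus b_\ell$ until some receiver hears it. Put $z_\ell=b_\ell$ if $\Rx_1$ heard it, and $z_\ell=a_\ell$ otherwise. The other bits of $W_1$ are pending. Thus $\tau=R_2/q$ and $\kappa=R_1-R_2$, and $\tau+\kappa/p_1\le R_1/p_1<1$.

If a receiver missed the $\ell$th sum, then $z_\ell$ is its own bit. If it heard the sum, then $z_\ell$ reveals both summands. Hence, by Lemma~\ref{lem:tail}, each receiver only has to learn $z$. Receiver $\Rx_i$ already knows $z_\ell$ if it heard the sum and has cached the other user's summand, which happens with probability $(1-\epsilon_i)p_i/q$. The normalized excess of its equations over its unknowns is therefore
\[
\nu_i-R_2\left(1-\frac{(1-\epsilon_i)p_i}{q}\right)
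=p_i\left(1-\frac{R_i}{p_i}-\frac{\epsilon_iR_{\bar i}}{q}\right)>0,\qquad i=1,2,
\]
and Lemma~\ref{lem:rank} applies. The transmitter has used no cache index.

\step{Case II: Achievability for $\Cp{semi\text{-}blind}{DN}$.} At $\tau=\epsilon_1R_2/q$, the two strict inequalities of \eqref{eq:region} read
\begin{equation}
\label{eq:dn}
\tau+R_1/p_1<1,\qquad (1-\epsilon_1)R_2+\tau q<p_2-\epsilon_2R_1p_2/q .
\end{equation}
Increase $\tau$ slightly, so that \eqref{eq:dn} still holds and $\tau q>\epsilon_1R_2$. In Phase~I, send $\langle g_t,\bar W_{2|1}\rangle$ for $t\le\tau n$. Let $z$ consist of $W_{2|1}$ and the Phase~I symbols heard by $\Rx_1$. All of $W_1$ is pending, so $\kappa=R_1$.

Receiver $\Rx_1$ knows $z$, so it decodes $W_1$ by Lemma~\ref{lem:tail}. Within $z$, receiver $\Rx_2$ lacks $W_{2|1}$ and the symbols that only $\Rx_1$ heard. These are $\big((1-\epsilon_1)R_2+\tau(q-p_2)\big)n+o(n)$ bits. The coefficient of $n$ is less than $\nu_2$ by \eqref{eq:dn}, so $\Rx_2$ learns $z$ by Lemma~\ref{lem:rank}. It now holds $W_{2|1}$ and every Phase~I symbol heard by either receiver. These symbols are $\tau qn+o(n)$ equations in the $\epsilon_1R_2n+o(n)$ bits of $\bar W_{2|1}$, and Lemma~\ref{lem:rank} applies once more. The transmitter has used only $E_1$ and the feedback of $\Rx_1$.

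Additional knowledge at the transmitter cannot shrink the region, and by Lemma~\ref{lem:converse} it cannot enlarge it. This completes the proof of Theorem~\ref{thm:delayed}. \hfill$\square$

\section{Conclusion}
\label{sec:conclusion}

We proved the capacity theorem of~\cite{VLWL} with one entropy calculation and one rank bound. In this proof, feedback enters the region only through the probability $q$ that someone hears a slot. Without feedback the erasures may be nested, which gives $q=\max\{p_1,p_2\}$. With feedback they remain independent, which gives $q=1-\delta_1\delta_2$. Our arguments do not determine the general capacity region for a blind transmitter in scenario NN or DN.

\end{document}
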